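\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Local constraint preserving scheme]{A local constraint preserving scheme of arbitrary order for Einstein equations with two Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a local scheme of arbitrary order for the nonlinear vacuum Einstein equations with dependence on time and one space coordinate. Both wave polarizations, twist and a cosmological constant are allowed. The constraints of the continuous system hold exactly along the lines of a null lattice. We prove that the scheme runs for a time independent of the mesh size $h$ from any bounded discrete data satisfying the constraints, and that with polynomials of degree $k$ it converges with order $k-1/2$. For every smooth Gowdy solution and all large $k$, the error is $O((h/t)^{k-1/2})$ until the areal time $t$ left before the singularity is comparable to $h$. The computed Kasner exponents converge at every point, including spikes.
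\end{abstract}

\maketitle

\section{Introduction}

The interpretation of gravitational wave signals \cite{LIGO} relies on numerical solutions of the Einstein equations. These equations contain constraints, which the exact evolution preserves and a discretization usually does not. Tsuchiya and Yoneda \cite{TY} used the discrete variational derivative method \cite{FM} to obtain a scheme that preserves the Hamiltonian constraint exactly. They assumed that the fields depend only on time. This removes the spatial curvature, the momentum constraints and all waves, and they left spatial dependence open.

Several partial answers are known. The constraints of linearized gravity can be preserved exactly \cite{DGP}. The consistent discretization of a Gowdy model in \cite{GPP} solves a coupled system for the lapse and shift, and preserves the continuum constraints approximately. Constrained integrators \cite{RL} and optimal projections \cite{Holst} solve equations that couple a whole time slice. The discrete de Rham method of \cite{OQ} propagates an auxiliary constraint exactly. Double null codes, from \cite{CS} to the spectral elements of \cite{Wu}, integrate some of the constraints and satisfy the others up to truncation error. Error estimates are known for the spherical Einstein--scalar system \cite{DR}, while the approach to Gowdy singularities has been studied through simulations \cite{GW,ABL}. We know of no earlier local scheme that keeps both constraints exact for nonlinear gravitational waves, and of no error bound that stays uniform toward an inhomogeneous singularity.

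We obtain both. The scheme applies to $T^2$-symmetric vacuum spacetimes in which the area of the orbits is a time function. For zero cosmological constant, every non-flat $T^2$-symmetric spacetime on $T^3$ is of this kind \cite{BCIM}. Theorem \ref{th:cp} gives exact constraints and a mesh independent lifespan. Theorem \ref{th:conv} gives convergence. Theorem \ref{th:gowdy} follows Gowdy solutions toward the singularity, with no smallness or genericity assumption.

On a null lattice the constraints reduce to one scalar condition per cell. Gauss collocation violates it only at twice its own order, and we remove the remainder by adding a small wave to one edge of the cell. Gauss collocation and its superconvergence are classical \cite{HLW,Reich}. The use of the quadratic energy of an added wave, where a linear correction fails, is similar in spirit to the obstruction-free gluing of Czimek and Rodnianski \cite{CR}.

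In what follows the degree $k\ge2$ is fixed and $\kappa=k-1/2$. The letter $C$ denotes constants independent of $h$. Subscripts $t,\theta,u,v$ on fields denote derivatives. Integrals and cell equations are regarded as solved exactly.

\section{Gauss collocation}

We first recall the collocation method for $y_{uv}=F$ on a cell $[0,h]^2$. Let $\Pi$ be interpolation at the $k\times k$ Gauss points by polynomials of degree at most $k-1$ in each variable. Suppose that $y(u,0)$ and $y(0,v)$ are given polynomials of degree at most $k$. The method seeks $y$, of degree at most $k$ in each variable, that satisfies the equation at the Gauss points. Equivalently,
\begin{equation}\label{eq:fix}
y=y^0+\int_0^u\!\!\int_0^v\Pi F,\qquad y^0=y(u,0)+y(0,v)-y(0,0).
\end{equation}
For $k=1$ this is the Crank--Nicolson (box) scheme.

We use the standard estimates
\begin{align}
\sup|\partial_u^i\partial_v^j\Pi g|&\le C\sup|\partial_u^i\partial_v^jg|,\label{eq:G1}\\
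\sup|g-\Pi g|&\le Ch^k\sup\bigl(|\partial_u^kg|+|\partial_v^kg|\bigr),\label{eq:G2}\\
\Bigl|\iint g\Bigr|&\le Ch^{2k+2}\sup\bigl(|\partial_u^{2k}g|+|\partial_v^{2k}g|\bigr)\quad\text{if }\Pi g=0.\label{eq:G3}
\end{align}
Each follows by applying its one-dimensional version in $u$ and in $v$. We also use Markov's inequality $\sup|g'|\le Ch^{-1}\sup|g|$ for polynomials of bounded degree on $[0,h]$.

\section{Formulation with $t$ and one space coordinate}

The metric is
\[
ds^2=t^{-1/2}e^{\lambda/2}(-dt^2+\alpha^{-1}d\theta^2)+te^P(\omega^1+Q\omega^2)^2+te^{-P}(\omega^2)^2,
\]
where $\omega^a=dz^a+A^ad\theta$. All functions depend on $(t,\theta)$ and are periodic in $\theta$. The Killing fields can be chosen so that one twist constant vanishes. Let $K$ be the other, and let $\Lambda$ be the cosmological constant. Put $\phi=(P,Q)$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of the metric $dP^2+e^{2P}dQ^2$, and define
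\[
W(t,P,\lambda)=e^{\lambda/2}\Bigl(\frac{K^2e^P}{2t^{5/2}}+2\Lambda t^{1/2}\Bigr).
\]
The partial derivatives of this function are written $W_t$ and $W_P$.

The evolution equations are the following (see \cite{AR}, with the matter terms set to zero):
\begin{align*}
\alpha_t&=-2W\alpha,\\
P_{tt}-\alpha P_{\theta\theta}+(t^{-1}+W)P_t-\tfrac12\alpha_\theta P_\theta&=e^{2P}(Q_t^2-\alpha Q_\theta^2)-W_P/t,\\
Q_{tt}-\alpha Q_{\theta\theta}+(t^{-1}+W)Q_t-\tfrac12\alpha_\theta Q_\theta&=-2(P_tQ_t-\alpha P_\theta Q_\theta).
\end{align*}
After $\alpha_t$ is eliminated by the first equation, the Hamiltonian and momentum constraints are
\[
\mathcal H=\lambda_t+2W-t(\|\phi_t\|^2+\alpha\|\phi_\theta\|^2)=0,\qquad
\mathcal M=\lambda_\theta-2t\langle\phi_t,\phi_\theta\rangle=0.
\]
The $A^a$ are recovered by quadrature, and the remaining Einstein equation follows from the Bianchi identity. The case $K=\Lambda=0$ is the Gowdy class, which contains the Kasner solutions considered in \cite{TY}.

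Let $\sigma=\pm1$ be the direction in which $t$ is evolved. Choose null coordinates $u,v$, and put $\tau=u+v$ and $x=u-v$. Normalize them so that the initial slice $t=t_0$ is $\tau=0$, with $t_u=t_v=\sigma$ there. The fields are periodic in $x$, with some period $L$. With $D_\pm=\partial_t\pm\sqrt\alpha\,\partial_\theta$ we have $\partial_u=t_uD_\pm$ and $\partial_v=t_vD_\mp$. Since $[D_+,D_-]=W(D_+-D_-)$, the evolution equations become
\begin{equation}\label{eq:evo}
\begin{aligned}
t_{uv}&=Wt_ut_v,\\
P_{uv}&=e^{2P}Q_uQ_v-\frac{t_uP_v+t_vP_u}{2t}-\frac{W_Pt_ut_v}{t},\\
Q_{uv}&=-P_uQ_v-P_vQ_u-\frac{t_uQ_v+t_vQ_u}{2t}.
\end{aligned}
\end{equation}
We abbreviate this as $y_{uv}=F(y,y_u,y_v,\lambda)$ with $y=(t,P,Q)$. The first equation keeps $\sigma t_u$ and $\sigma t_v$ positive.

Define
\[
f(y,y',\lambda)=\frac{t\|\phi'\|^2}{t'}-2Wt'.
\]
The combinations $t_u(\mathcal H\pm\sqrt\alpha\mathcal M)$ and $t_v(\mathcal H\mp\sqrt\alpha\mathcal M)$ are
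\begin{equation}\label{eq:con}
\mathcal C^u=\lambda_u-f(y,y_u,\lambda),\qquad \mathcal C^v=\lambda_v-f(y,y_v,\lambda).
\end{equation}
So the constraints are two ordinary differential equations, one along each null direction, for the single function $\lambda$. Each is linear in $e^{-\lambda/2}$ and is solved by quadratures.

We need the constraint propagation for fields that do not solve \eqref{eq:evo}. Let $(y,\lambda)$ be smooth. Put $E=(E^t,E^\phi)=y_{uv}-F$, $X=\phi_u/t_u$ and $Y=\phi_v/t_v$. Differentiate $f$ and substitute $y_{uv}=F+E$ and $\lambda_v=f(y,y_v,\lambda)+\mathcal C^v$. This gives
\begin{align*}
\partial_vf(y,y_u,\lambda)&=-t_ut_v\Sigma+2t\langle X,E^\phi\rangle-(t\|X\|^2+2W)E^t-Wt_u\mathcal C^v,\\
\Sigma&=\langle X,Y\rangle+2W_P(X^P+Y^P)+tW(\|X\|^2+\|Y\|^2)+2W_t.
\end{align*}
The quantity $\Sigma$ is symmetric in $u$ and $v$. Subtracting the formula with $u$ and $v$ exchanged, we obtain
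\begin{equation}\label{eq:CP}
(\partial_u+Wt_u)\mathcal C^v-(\partial_v+Wt_v)\mathcal C^u
=S:=t\bigl\langle X-Y,\;2E^\phi-(X+Y)E^t\bigr\rangle .
\end{equation}

\section{Discretized equations}

\subsection{Constraint preserving scheme}

The lattice has vertices $(u,v)=(ih,jh)$, where $L/(2h)$ is an integer. An \emph{edge} carries a polynomial $y(s)$, $0\le s\le h$, of degree at most $k$, together with an exact solution of
\begin{equation}\label{eq:edge}
\lambda'=f(y,y',\lambda).
\end{equation}
It is thus determined by finitely many numbers. For $B\ge1$ we call it \emph{$B$-bounded} if
\[
B^{-1}\le t\le B,\qquad B^{-1}\le\sigma t'\le B,\qquad |P|,|Q|,|P'|,|Q'|,|\lambda|\le B.
\]

The state at step $n$ is the closed zigzag of edges with valleys on $\tau=nh$ and peaks on $\tau=(n+1)h$. We call it \emph{admissible} if $y$ and $\lambda$ are continuous at all its vertices. Admissibility says that one continuous function $\lambda$ satisfies $\mathcal C^u=0$ on all $u$-edges and $\mathcal C^v=0$ on all $v$-edges.

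A step treats the cell above each valley separately. In local coordinates the incoming edges are $v=0$ and $u=0$. For a function $y$ on the cell, let $\lambda[y]$ solve $\mathcal C^u=0$ with the given values on $u=0$.

\begin{itemize}
\item[(A)] Solve \eqref{eq:fix} with $F=F(y,y_u,y_v,\lambda[y])$, by iteration from $y^0$.
\item[(B)] Solve \eqref{eq:edge} on the outgoing edges $y(s,h)$ and $y(h,s)$, starting from the known values of $\lambda$ at $(0,h)$ and $(h,0)$. Call the two terminal values $\lambda^u$ and $\lambda^v$, and put $G=\lambda^u-\lambda^v$.
\item[(C)] On the outgoing edge with the smaller terminal value of $\sigma\lambda$, replace $P$ by
\[
P+\beta b(s),\qquad b(s)=s(1-s/h),
\]
and solve \eqref{eq:edge} again. Take for $\beta$ the number of least modulus that makes the two terminal values equal (the positive one in case of a tie).
\end{itemize}
Since $b(0)=b(h)=0$, step (C) changes no vertex value of $y$. Hence the new state is admissible whenever the step is defined. The work per cell involves a fixed number of unknowns, and no equation couples the cells of one step.

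We must show that the step is defined and that $\beta$ is small. In the next two lemmas the constants depend only on $B,k,K,\Lambda$, and $h$ is smaller than such a constant.

\begin{lemma}\label{lem:cell}
Let the incoming edges be $B$-bounded. Then \textup{(A)} and \textup{(B)} are defined, $y-y^0$ is $O(h)$ in $C^1$, and $|G|\le Ch^2$. If moreover the derivatives of the incoming polynomials up to order $k$ are bounded by $B$, then
\begin{equation}\label{eq:super}
|E|\le Ch^k,\qquad |G|\le Ch^{2k+2}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $C^1$ ball of radius $1/(4B)$ about $y^0$. On it $t$, $\sigma t_u$ and $\sigma t_v$ are at least $1/(2B)$. Therefore $\lambda[y]$ and $F$ are bounded, and they are Lipschitz as maps from $C^1$ to $C^0$. By \eqref{eq:G1}, the right side of \eqref{eq:fix} moves $y^0$ by $O(h)$ in $C^1$ and has Lipschitz constant $O(h)$. So the iteration converges, and $E=\Pi F-F$ is bounded.

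Let $\bar\lambda(v)$ be the solution of \eqref{eq:edge} on $u=h$, and put $d(v)=\lambda[y](h,v)-\bar\lambda(v)$. Then $d(0)=0$, $d(h)=G$, and
\[
d'=\mathcal C^v(h,v)+c\,d,\qquad c(v)=\int_0^1f_\lambda(y,y_v,\bar\lambda+rd)\,dr .
\]
In the cell $\mathcal C^u=0$, and on $u=0$ we have $\mathcal C^v=0$. Integrating \eqref{eq:CP} in $u$ and then the equation for $d$ in $v$ gives
\begin{equation}\label{eq:G}
G=\iint\mu S\,du\,dv,\qquad
\mu(u,v)=\exp\Bigl(\int_v^hc\,dv'-\int_u^hWt_u\,du'\Bigr).
\end{equation}
In particular $|G|\le Ch^2$.

Under the additional hypothesis we show that all derivatives of $y$ are bounded. Suppose that this holds up to order $m$; it does for $m=1$. Differentiating the equation for $\lambda[y]$ bounds its derivatives up to order $m-1$, and hence those of $F$. By $y_{uv}=\Pi F$ and \eqref{eq:G1}, the mixed derivatives of $y$ of order $m+1$ are bounded. The equation for $\lambda[y]$ then bounds $\partial_u^m\lambda[y]$ and $\partial_v^m\lambda[y]$ as well. It follows that $|\partial_u^mF|\le C(1+|\partial_u^{m+1}y|)$, and \eqref{eq:fix} gives
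\[
\sup|\partial_u^{m+1}y|\le B+Ch\bigl(1+\sup|\partial_u^{m+1}y|\bigr).
\]
This bounds $\partial_u^{m+1}y$, and $\partial_v^{m+1}y$ is treated in the same way. The induction ends at order $2k$, because $y$ is a polynomial.

Consequently $F$ and $\mu S$ have bounded derivatives of any fixed order. The bound on $E$ is \eqref{eq:G2}. Since $S$ is linear in $E$, the function $\mu S$ vanishes at the Gauss points, and \eqref{eq:G3} gives the bound on $G$.
\end{proof}

\begin{lemma}\label{lem:bubble}
Let two $B$-bounded edges have terminal values of $\lambda$ that differ by $G$, where $|G|\le h/(4B^2)$. Then \textup{(C)} is defined, and $|\beta|\le2B(|G|/h)^{1/2}$.
\end{lemma}

\begin{proof}
On the edge to be changed, let $\lambda_\beta$ solve \eqref{eq:edge} with $P+\beta b$, for $|\beta|\le1$. Dots denote derivatives in $\beta$. We have $|b|\le h$ and $|b'|\le1$. Differentiating \eqref{eq:edge} once shows that $\dot\lambda=O(h)$. Differentiating twice gives
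\[
\ddot\lambda'=f_\lambda\ddot\lambda+\frac{2t}{t'}\,b'^2+O(h),\qquad \ddot\lambda(0)=0.
\]
Since $\int_0^hb'^2\,ds=h/3$, the function $g(\beta)=\sigma(\lambda_\beta(h)-\lambda_0(h))$ satisfies $\ddot g\ge h/(2B^2)$. On the side where $\beta\dot g(0)\ge0$, we therefore have $g(\beta)\ge h\beta^2/(4B^2)$. As $g(0)=0$, the equation $g(\beta)=|G|$ has a root in the stated range.
\end{proof}

These lemmas give the first result. It assumes no smoothness of the discrete data.

\begin{theorem}\label{th:cp}
For every $B\ge1$ there are $h_*,\tau_*,B'>0$, depending only on $B,k,K,\Lambda$, with the following property. If $h\le h_*$, then from any admissible $B$-bounded state the scheme is defined for all steps with $nh\le\tau_*$. Every resulting state is admissible and $B'$-bounded. In particular the constraints \eqref{eq:con} hold exactly along their lattice lines, with a single continuous $\lambda$.
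\end{theorem}

\begin{proof}
Set $B'=2kB(B^4+1)^{1/2}$. While the edges are $B'$-bounded, the lemmas show that the step is defined, with $G=O(h^2)$ and $\beta=O(h^{1/2})$.

Compare an outgoing edge with the opposite incoming edge. The functions $t,t',Q,Q',P,\lambda$ differ by $O(h)$, and so does $P'$ before the correction. The correction may change $P'$ by more than $O(h)$, so we control $P'$ through
\[
J=\frac1h\int_0^h\frac{t}{|t'|}P'^2\,ds .
\]
Step (A) changes $J$ by $O(h)$. Step (C) changes the terms of $f$ other than $tP'^2/t'$ by $O(h)$. Integrating \eqref{eq:edge} before and after (C) therefore gives $|G|=h\,\Delta J+O(h^2)$. So (C) also changes $J$ by $O(h)$.

Initially $J\le B^4$. Choose $\tau_*$ so small that, for $nh\le\tau_*$, we have $J\le B^4+1$ and the other quantities obey their bounds with $2B$ in place of $B$. A polynomial of degree at most $k-1$ satisfies $\sup P'^2\le k^2h^{-1}\int_0^hP'^2\,ds$. Hence $\sup P'^2\le4k^2B^2J\le B'^2$, which closes the induction.
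\end{proof}

Each state is in fact characteristic data for an exact solution (compare \cite{Rendall}). If $\Pi$ is replaced by the identity, the same iteration solves \eqref{eq:evo} exactly in the cell above each valley. Then $E=0$, and \eqref{eq:CP} shows that both constraints hold throughout the cell. On the spacelike slice through the peaks, this solution satisfies the Hamiltonian and momentum constraints in every cell, and $(y,\lambda)$ is continuous from one cell to the next.

\subsection{Schemes without the correction}

Without step (C), the discrete constraint propagation is \eqref{eq:G}, and $G$ need not vanish. For the Crank--Nicolson scheme this can be seen by hand. Take $K=\Lambda=Q=0$, $h=1$ and $t=1+2u+4v$, with $P(u,0)=u$ and $P(0,v)=0$. The scheme gives $P=u-\frac4{11}uv$. The increments of $\lambda$ along the two paths around the cell are $\frac{147}{121}$ and $1+\frac{20}{121}$, so $G=\frac6{121}$.

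A projection based on linearization also has a difficulty. For a homogeneous solution $X=Y$ and $E=0$, so $S$ is quadratic in any perturbation. The linearized condition $G=0$ is thus degenerate at exactly the solutions treated in \cite{TY}. Lemma \ref{lem:bubble} uses convexity instead, and holds uniformly near these solutions.

\section{Error estimates}

We extend the numerical solution to each cell. If (C) changed the edge $v=h$, let $y_h$ be the polynomial of (A) with $\beta b(u)v/h$ added to $P$. In the other case add $\beta b(v)u/h$. Put $\lambda_h=\lambda[y_h]$ inside the cell. Then $y_h$ is continuous, $\partial_uy_h$ is continuous along lines of constant $u$, and $\partial_vy_h$ is continuous along lines of constant $v$.

Under the hypotheses of \eqref{eq:super}, Lemma \ref{lem:bubble} gives $|\beta|\le Ch^{k+1/2}$. The added term changes the residual by $O(|\beta|/h)$. Hence
\begin{equation}\label{eq:res}
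\bigl|\partial_u\partial_vy_h-F(y_h,\partial_uy_h,\partial_vy_h,\lambda_h)\bigr|\le Ch^\kappa .
\end{equation}

\subsection{Starting values}

Let $(y,\lambda)$ now denote a smooth exact solution. Let $\tilde y$ be the Taylor polynomial of $y$ in $\tau$ of degree $2k$, which is computed from the Cauchy data. At the valleys on $\tau=0$ we use the exact values of $y$ and $\lambda$. On each edge we let $y_h'$ be the $L^2$ projection of $\tilde y'$ onto polynomials of degree at most $k-1$, and we solve \eqref{eq:edge}. Finally we apply (C) at every peak.

Before (C), the error $e=y_h-\tilde y$ vanishes at both ends of the edge, so $y_h$ is continuous at the peaks. Also $e'=O(h^k)$, and $e'$ is orthogonal to polynomials of degree at most $k-1$. Let $\tilde\lambda$ solve \eqref{eq:edge} along $\tilde y$. Then $\tilde\lambda(h)=\lambda(h)+O(h^{2k+1})$. Linearizing \eqref{eq:edge} about $(\tilde y,\tilde\lambda)$ and integrating the term containing $e$ by parts gives
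\[
\lambda_h(h)-\tilde\lambda(h)=\int_0^hA\cdot e'\,ds+O(h^{2k+1}),
\]
where $A$ has bounded derivatives. By orthogonality we may subtract from $A$ its Taylor polynomial of degree $k-1$, so the integral is $O(h^{2k+1})$.

Thus $G=O(h^{2k+1})$ at each peak, and $\beta=O(h^k)$. The starting state is admissible, and its error in $y$, $y'$ and $\lambda$ is $O(h^k)$.

\subsection{Convergence}

\begin{theorem}\label{th:conv}
Let $(y,\lambda)$ be a smooth periodic solution of \eqref{eq:evo} and of the constraints on $0\le\tau\le T$. For small $h$ the scheme is defined on all cells of this strip, all its states are admissible, and
\[
|y_h-y|+|\partial_u(y_h-y)|+|\partial_v(y_h-y)|+|\lambda_h-\lambda|\le Ch^{k-1/2}.
\]
\end{theorem}

\begin{proof}
Assume that on all states computed so far the error in $y$, $y'$ and $\lambda$ is at most $h^{k-1}$. This holds at the start. On an edge, subtract from $y_h$ the Taylor polynomial of $y$ of degree $k$. The difference has slope $O(h^{k-1})$. By Markov's inequality its derivatives of order $m$, $1\le m\le k$, are $O(h^{k-m})$.

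Lemmas \ref{lem:cell} and \ref{lem:bubble} therefore apply, with $B$ independent of $h$ and of the step. So the next row of cells is defined, and \eqref{eq:res} holds on all cells computed. The arguments of $F$ and $f$, for both solutions, stay in a fixed compact convex set on which these functions are Lipschitz.

Let $Z(\tau)$ be the supremum of the left side of the claimed estimate over the computed region up to time $\tau$. We integrate four differences from the starting state.
\begin{itemize}
\item For $y_h-y$ and $\partial_u(y_h-y)$, integrate in $v$, using \eqref{eq:res} for the latter.
\item For $\partial_v(y_h-y)$, integrate in $u$.
\item For $\lambda_h-\lambda$, follow the lattice line that contains the side $u=0$ of the given cell, and then a segment of constant $v$. Both $\lambda_h$ and $\lambda$ solve \eqref{eq:edge} along this path.
\end{itemize}
The time $\tau$ increases along each path, so
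\[
Z(\tau)\le Ch^\kappa+C\int_0^\tau Z(\tau')\,d\tau'.
\]
Gronwall's inequality gives $Z\le Ch^\kappa$, with $C$ independent of the step. For small $h$ this is at most $h^{k-1}$, so the assumption holds on the next state.
\end{proof}

\subsection{Approach to the Gowdy singularity}

Let $K=\Lambda=0$ and $\sigma=-1$. Then $t=t_0-\tau$, both in the exact and in the numerical solution. Smooth solutions exist for all $0<t\le t_0$ \cite{Moncrief}. Define the scale invariant derivatives
\[
p=t(P_u,e^PQ_u),\qquad q=t(P_v,e^PQ_v),
\]
and define $p_h,q_h$ from $y_h$ in the same way. Let $\nu$ be the maximum of $|p|$ and $|q|$ on the initial slice.

\begin{theorem}\label{th:gowdy}
Consider any smooth Gowdy solution. Let $N\ge\kappa$ and $N>\nu$, and put $\gamma=1/(2N-2\kappa+1)$. There are $C$ and $C_*$ such that, for small $h$, the scheme is defined on all cells in $t\ge C_*h^\gamma$, all its states there are admissible, and
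\[
|p_h-p|+|q_h-q|+|P_h-P|+e^P|Q_h-Q|+|\lambda_h-\lambda|\le Ch^\kappa t^{-N}.
\]
In particular, if $k-1/2>\nu$, the error is at most $C(h/t)^{k-1/2}$ on all cells in $t\ge C_*h$.
\end{theorem}

\begin{proof}
\emph{Bounds on the exact solution.} With $p^\perp=(p_2,-p_1)$, equations \eqref{eq:evo} read
\begin{equation}\label{eq:pq}
\partial_vp=\frac{q-p}{2t}+\frac{q_2p^\perp}{t},\qquad
\partial_uq=\frac{p-q}{2t}+\frac{p_2q^\perp}{t}.
\end{equation}
We first recall the light cone estimate \cite{Moncrief,Ringstrom}. From \eqref{eq:pq}, $\partial_v(t^{-1/2}|p|)\le\frac12t^{-3/2}|q|$. Let $M$ be the maximum of $|p|$ and $|q|$ on $t\ge t_1>0$. Integration gives $|p|\le\vartheta\nu+(1-\vartheta)M$ with $\vartheta=(t/t_0)^{1/2}$, and the same holds for $|q|$. Hence $M\le\nu$.

Next, all derivatives of $p$ and $q$ of order $m$ are $O(t^{-m})$. Suppose that this is known below order $m\ge1$. Then \eqref{eq:pq} gives it at order $m$, except for $\partial_u^mp$ and $\partial_v^mq$. For $z=\partial_u^mp$ we get
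\[
\partial_vz=-\frac{z}{2t}+\frac{q_2z^\perp}{t}+O(t^{-m-1}).
\]
So $\partial_v|z|\le Ct^{-m-1}$, and $|z|\le Ct^{-m}$. The other derivative is treated in the same way.

\emph{The residual.} Put $\delta p=p_h-p$ and $\delta q=q_h-q$. For a state whose valleys lie at $t=t_n$, put $\eta=h/t_n$. Assume that every state computed so far satisfies
\begin{equation}\label{eq:boot}
\eta\le\eta_0,\qquad |\delta p|\le\eta^{k-1}\text{ on $u$-edges},\qquad|\delta q|\le\eta^{k-1}\text{ on $v$-edges},
\end{equation}
where $\eta_0\le1/4$ is fixed below. This holds at the start.

The equations, the scheme and the quantities $p,q$ are invariant under a common rescaling of $(u,v,t)$. They are also invariant under
\[
(P,Q,\lambda)\mapsto\bigl(P-c_1,\ e^{c_1}(Q-c_2),\ \lambda-c_3\bigr).
\]
Given a cell, rescale it so that $t=1$ at its valley; its side is then $\eta$. Normalize the exact and the numerical solution separately, so that each has $P=Q=\lambda=0$ at the valley.

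By the first part, the normalized exact solution has derivatives up to order $k+1$ bounded independently of the cell. Integrate $P'=p_1/t$ and $Q'=e^{-P}p_2/t$ on the $u$-edge, and the analogous equations on the $v$-edge. By \eqref{eq:boot}, the normalized slopes of the two solutions differ by $O(\eta^{k-1})$. Markov's inequality then verifies the hypotheses of \eqref{eq:super}, with $B$ independent of the cell and of $\eta_0$. We choose $\eta_0$ so small that the lemmas apply with this $B$.

The step is therefore defined, and \eqref{eq:res} holds in the normalized variables with $\eta$ in place of $h$. In the original variables, $(p_h,q_h)$ satisfies \eqref{eq:pq} with an added term $r=t(E^P,e^{P_h}E^Q)$, where
\[
t|r|\le C(h/t)^\kappa\le Ch^\kappa t^{-N}.
\]

\emph{Stability.} Subtracting the two systems gives
\[
\partial_v\delta p=\frac{\delta q-\delta p}{2t}+\frac{q_{h,2}\,\delta p^\perp+\delta q_2\,p^\perp}{t}+r .
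\]
The term $\delta p^\perp$ is orthogonal to $\delta p$, and $|p|\le\nu$. Hence
\[
\partial_v\bigl(t^{-1/2}|\delta p|\bigr)\le t^{-3/2}\bigl[(\nu+\tfrac12)|\delta q|+Ch^\kappa t^{-N}\bigr],
\]
and the same holds with $(p,v)$ and $(q,u)$ exchanged. Let $Z$ be the supremum of $t^N\max(|\delta p|,|\delta q|)$ over the computed region. Integration from the starting state gives
\[
Z\le Ch^\kappa+\frac{\nu+1/2}{N+1/2}\,Z .
\]
Since $N>\nu$, we have $Z\le Ch^\kappa$, with $C$ independent of the step.

The next state satisfies \eqref{eq:boot} provided that $h/t_{n+1}\le\eta_0$ and $Ch^{1/2}\le t_{n+1}^{N-\kappa+1/2}$. Both conditions hold for $t_{n+1}\ge C_*h^\gamma$ if $C_*$ is large. This closes the induction and proves the estimate for $p$ and $q$. It also shows that $h^\kappa t^{-N}$ is bounded in this region.

\emph{The metric functions.} We have $P_v=q_1/t$, $\lambda_u=-|p|^2/t$ and $\lambda_v=-|q|^2/t$. Integrating along the paths used in Theorem \ref{th:conv} gives the estimates for $P$ and $\lambda$. It follows that $|\partial_v(Q_h-Q)|\le Ce^{-P}h^\kappa t^{-N-1}$. Along a line of constant $u$ we have $e^{P(t)-P(s)}\le(s/t)^\nu$ for $s\ge t$. Therefore
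\[
e^P|Q_h-Q|\le Ch^\kappa t^{-\nu}\Bigl(1+\int_t^{t_0}s^{\nu-N-1}ds\Bigr)\le Ch^\kappa t^{-N}.\qedhere
\]
\end{proof}

Ringstr\"om \cite{Ringstrom} proved that, for every smooth Gowdy solution and every $x$, the asymptotic velocity $w(x)=\lim_{t\to0}t\|\phi_t(t,x)\|$ exists. It is discontinuous at spikes. It determines the Kasner exponents
\[
\frac{w^2-1}{w^2+3},\qquad\frac{2(1-w)}{w^2+3},\qquad\frac{2(1+w)}{w^2+3}.
\]

\begin{corollary}
For any smooth Gowdy solution and any $k\ge2$, let $w_h(x)$ be the value of $\frac12|p_h+q_h|$ at $t=h^{\gamma/2}$. On a lattice line use the value from any adjacent cell. Then $w_h(x)\to w(x)$ for every $x$ as $h\to0$. Hence the computed Kasner exponents converge at every point.
\end{corollary}

\begin{proof}
For small $h$, the slice $t=h^{\gamma/2}$ is covered by the cells of Theorem \ref{th:gowdy}. Since $N\gamma\le\kappa$, the error on it is $O(h^{\kappa/2})$. Finally, $\frac12|p+q|=t\|\phi_t\|$, which tends to $w(x)$.
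\end{proof}

\section{Summary}

We extended exact constraint preservation from the homogeneous setting of \cite{TY} to nonlinear vacuum fields that depend on time and one space coordinate, with twist and a cosmological constant. The scheme is local and has arbitrary order. The constraints that it satisfies along the lattice lines are those of the continuous system. Its lifespan is independent of the mesh, and it converges to every smooth solution. In the Gowdy class, for a sufficiently high degree, the error is controlled by $h/t$ until the singularity is a bounded number of cells away.

The argument uses two commuting Killing fields and a timelike gradient of the orbit area. These reduce the constraints to one condition per cell and allow a mismatch of either sign to be corrected. Fields that depend on all three space coordinates are not covered. The results are proved analytically, and no simulations are reported.

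\end{document}
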